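\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fu}{\mathfrak{u}}
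\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}

\title{Algebraicity of perfect groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine to what extent algebraicity passes from the simple composition factors of a connected perfect group of finite Morley rank to the group itself. If the factors are algebraic of characteristic zero, then the group is a product of linear algebraic groups, up to a finite central subgroup. No assumption is made on the radical, the centre or the definable fields. More generally, we describe the derived subgroup of every connected group with algebraic simple factors, and we obtain a Levi decomposition in characteristic zero. In every positive characteristic, algebraicity holds over pure fields and fails in general.
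\end{abstract}

\maketitle

\section{Introduction}

The Algebraicity Conjecture of Cherlin and Zilber predicts that an infinite simple group of finite Morley rank is an algebraic group over an algebraically closed field. For a connected group $G$ with solvable radical $\sigma(G)$, it implies the following condition:
\begin{equation}\tag{$\dagger$}
\begin{gathered}
G/\sigma(G)\text{ is a finite direct product of simple algebraic groups}\\
\text{over algebraically closed fields.}
\end{gathered}
\end{equation}
Independently of the conjecture, condition $(\dagger)$ holds for every connected \emph{$K$-group}, that is, whenever all infinite simple definable sections are algebraic \cite{ABC08}. The conjecture says nothing about the way in which the simple factors are attached to the radical. This leaves an extension problem: how much of a group satisfying $(\dagger)$ is algebraic? Abelian groups, such as the Pr\"ufer groups, need not be, and several fields may be involved. We therefore call a quotient of a finite direct product by a finite central subgroup an \emph{almost direct product}, and ask: \emph{is a connected perfect group satisfying $(\dagger)$ an almost direct product of algebraic groups?}

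Alt\i nel and Cherlin \cite{AC99} gave a positive answer when the radical is central. Most other results concern solvable groups, or groups which already come with a definable representation. A torsion-free nilpotent group of finite Morley rank is linear \cite{AW09}, and is in fact a product of unipotent algebraic groups and a $\Q$-vector space, by a theorem of Myasnikov and Sohrabi \cite{MS17} extending work of Zilber. Enochs and Nesin \cite{EN90} showed that the derived subgroup of a connected centreless metabelian group is a product of algebraic groups, and Alt\i nel and Wilson \cite{AW11} linearised the connected centreless solvable groups with torsion-free Fitting subgroup. Irreducible modules and definably linear groups were analysed by Loveys and Wagner \cite{LW93}, Poizat \cite{bP01}, Mustafin \cite{yM04} and Borovik \cite{aB24}. To our knowledge, these results leave the question open already for an extension of $\SL_2(K)$ by a non-trivial irreducible module in characteristic zero. The following result has no restriction on the radical.

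\begin{theoremA}\textup{(Proposition \ref{P:decomp}, Theorem \ref{T:main} and Corollary \ref{C:perfect})}
Let $G$ be a connected group of finite Morley rank satisfying $(\dagger)$. Its derived subgroup is an almost direct product of two definable connected normal subgroups $G_0$ and $G_+$ such that:
\begin{itemize}
\item The group $G_0$ is isomorphic to an almost direct product of connected linear algebraic groups over definable algebraically closed fields of characteristic zero.
\item Modulo a definable nilpotent normal subgroup of bounded exponent, the group $G_+$ is an almost direct product of quasisimple algebraic groups of positive characteristic.
\end{itemize}
If $G$ is perfect and all factors in $(\dagger)$ have characteristic zero, then $G=G_0$.
\end{theoremA}

Thus the Algebraicity Conjecture implies that every connected group of finite Morley rank without infinite definable subgroups of bounded exponent has a derived subgroup which is an almost direct product of algebraic groups. We also obtain the analogue of Levi's theorem (see \cite{CP13} for the o-minimal case).

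\begin{theoremB}\textup{(Corollary \ref{C:Levi})}
If the connected group $G$ satisfies $(\dagger)$ with all factors of characteristic zero, then $G=\sigma(G)J$, where $J$ is an almost direct product of quasisimple algebraic groups and $J\cap\sigma(G)$ is finite.
\end{theoremB}

Neither the isomorphism in Theorem A nor the subgroup in Theorem B can be chosen definable in general. Already for $\SL_2$ over the dual numbers, they are moved by the automorphisms which derivations induce (Example \ref{E:dual}). These automorphisms were exploited by Hrushovski, Palac\'in and Pillay \cite{HPP13}, and by Loesch \cite{mL23} in the setting of additive covers. A definable statement becomes available once fields are replaced by Artinian rings.

\begin{theoremC}\textup{(Theorem \ref{T:main})}
In the situation of Theorem A, there are a connected linear algebraic group $\bH$ over $\Q$, a definable commutative Artinian $\Q$-algebra $A$ and a definable epimorphism $\bH(A)\to G_0$.
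\end{theoremC}

The algebraic structure on $G_0$ then comes from a choice of coefficient fields in $A$, which need not be definable. Rings of this kind play a similar role in the theory of abstract homomorphisms of algebraic groups \cite{BT73,iR11}. To prove Theorem C, we first map $\bH(\Q)$ to $G_0$, using the computation of the cohomology of $S$-arithmetic groups by Blasius, Franke and Grunewald \cite{BFG94}. We then extend this map by means of a lemma of Newelski and Wagner, which was also a key tool in \cite{AC99}.

Our last result answers the question in positive characteristic.

\begin{theoremD}\textup{(Propositions \ref{P:pure} and \ref{P:red})}
A connected perfect group satisfying $(\dagger)$ is an almost direct product of algebraic groups whenever the fields of positive characteristic occurring in $(\dagger)$ are pure. Without purity, there is a counterexample in every positive characteristic.
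\end{theoremD}

\section{Groups of Finite Morley Rank}\label{S:prelim}

In this section we collect the results which will be used throughout. Our general references are \cite{BN94,ABC08,bP87}.

We work in a fixed ranked universe, and definable means interpretable with parameters. The \emph{definable hull} $d(X)$ of a subset $X$ of a definable group is the smallest definable subgroup containing $X$. The solvable radical $\sigma(G)$ is definable and solvable, and the Fitting subgroup $\Fit(G)$ is definable and nilpotent. We will repeatedly use the three subgroups lemma in the following form: if $P$ is perfect and $[[X,P],P]=1$, then $[X,P]=1$.

\begin{fact}\label{F:basic}
Let $G$ be a definable group.
\begin{enumerate}[(a)]
\item \textup{(Zilber)} A family of indecomposable definable subsets containing $1$ generates a definable connected subgroup, which is a finite product of these sets and their inverses. Connected subgroups, and translates of orbits of a connected definable group of automorphisms, are indecomposable. If $H\le G$ is definable and connected, then so is $[H,X]$ for every $X\subset G$.
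\item Every element of finite order in a definable quotient of $G$ lifts to an element of finite order. If $G$ is torsion-free, then it is connected and divisible, and its definable quotients are torsion-free.
\item If $G$ is connected and solvable, then $G'$ is nilpotent. Moreover, $G$ has a definable connected nilpotent subgroup, called a \emph{Carter subgroup}, which maps onto every nilpotent definable quotient of $G$ \textup{(}\cite{fW94,oF00}\textup{)}.
\item \textup{(Nesin)} If $G$ is connected and nilpotent, then it is a central product of definable connected subgroups $G_d$ and $G_b$, where $G_d$ is divisible and $G_b$ has bounded exponent. The group $G_d$ has finitely many elements of each finite order. It is the direct product of its torsion subgroup, which is central and divisible, and a torsion-free divisible subgroup, which need not be definable. In particular, $G_d'$ is torsion-free and divisible.
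\end{enumerate}
\end{fact}

In (d), every divisible subgroup of $G$ lies in $G_d$, and every definable connected subgroup of bounded exponent lies in $G_b$. Hence both are invariant under definable automorphisms.

By the Mal'cev correspondence, a torsion-free divisible nilpotent group $D$ carries the structure of a Lie $\Q$-algebra $\fd$ on the same underlying set. The two structures have the same automorphisms and the same lower central factors, and divisible subgroups correspond to subalgebras. Sum and bracket are given by the inverse Hausdorff formulae, so they are definable if $D$ is. The formula for the bracket of $x$ and $y$ is a product of rational powers of iterated group commutators in $x$ and $y$.

\begin{fact}\label{F:alg}~
\begin{enumerate}[(a)]
\item \textup{(}\cite{bP87}\textup{)} An infinite definable field is algebraically closed. In characteristic zero, it has no proper non-trivial definable additive subgroup.
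\item \textup{(}\cite{bP87,bP88}\textup{)} A group interpretable in a pure algebraically closed field $K$ is definably isomorphic to an algebraic group over $K$, and an infinite field interpretable in $K$ is definably isomorphic to $K$. A definable simple group which is isomorphic to an algebraic group over an algebraically closed field is definably isomorphic to one over a definable field.
\item \textup{(}\cite[Corollary 1]{AC99}\textup{)} If $P$ is a perfect group of finite Morley rank and $P/Z(P)$ is a quasisimple algebraic group, then $Z(P)$ is finite.
\end{enumerate}
\end{fact}

Each factor in $(\dagger)$ is definable, being the centraliser of the others. We may therefore identify it definably with $\bS_i(K_i)/Z(\bS_i(K_i))$, where $K_i$ is a definable field and $\bS_i$ is a simply connected split almost simple group over $\Q$.

\begin{remark}\label{R:central}
Let $P$ be a definable perfect group such that $P/Z(P)$ is a product of such factors. Then $Z(P)$ is finite, and the projection from $\prod_i\bS_i(K_i)$ onto $P/Z(P)$ lifts to an epimorphism of abstract groups
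\[\rho:\prod_i\bS_i(K_i)\longrightarrow P.\]
Indeed, let $P_i$ be the derived subgroup of the preimage of the $i$-th factor. The $P_i$ are definable and perfect, commute with each other and generate $P$. They have finite centres by Fact \ref{F:alg}(c). The kernel $K_2(K_i)$ of the universal central extension of $\bS_i(K_i)$ is divisible \cite{rS68}, so it maps trivially to $Z(P_i)$, and $\bS_i(K_i)$ covers $P_i$.
\end{remark}

The next lemma is due to Newelski \cite{lN91} and Wagner \cite{fW90}. In finite rank its proof is short.

\begin{lemma}\label{L:NW}
Let $\Gamma$ be an arbitrary subgroup of a definable group. If the definable set $Y$ contains $\Gamma$, then $Y\cap d(\Gamma)$ is generic in $d(\Gamma)$.
\end{lemma}
\begin{proof}
We may assume that $Y\subset d(\Gamma)$ has least rank, and then least degree, among the definable sets containing $\Gamma$. The definable subgroup
\[\{g\in d(\Gamma)\ |\ \rk(Y\mathbin{\triangle} gY)<\rk Y\}\]
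contains $\Gamma$, so it equals $d(\Gamma)$. Thus the set of pairs $(g,y)\in d(\Gamma)\times Y$ with $gy\in Y$ has rank $\rk d(\Gamma)+\rk Y$. It embeds in $Y\times Y$ via $(g,y)\mapsto(gy,y)$, whence $\rk d(\Gamma)\le \rk Y$.
\end{proof}

\section{The Derived Subgroup}\label{S:derived}

From now until Corollary \ref{C:Levi}, we fix a connected group $G$ satisfying $(\dagger)$. In this section we separate the characteristics which occur in $G'$.

Write $G/\sigma(G)=\Sigma_0\times\Sigma_+$, where $\Sigma_0$ is the product of the factors of characteristic zero and $\Sigma_+$ is the product of the others. For $*\in\{0,+\}$, let $P_*$ be the last term of the derived series of the connected component of the preimage of $\Sigma_*$. It is a definable connected perfect normal subgroup of $G$ which maps onto $\Sigma_*$. Set
\[R=\sigma(G)^\circ\quad\text{and}\quad L=[G,R].\]
Since $G$ is connected, we have $G=P_0P_+R$. By a \emph{Borel subgroup} of $G$ we mean the connected component of the preimage of a product of Borel subgroups of the factors. These subgroups are solvable, contain $R$ and generate $G$.

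The following lemma is close to Fr\'econ's results on commutator subgroups \cite{oF06}. We give a direct argument.

\begin{lemma}\label{L:DE}
The group $L$ is nilpotent and $L_d$ is torsion-free.
\end{lemma}
\begin{proof}
If $B$ is a Borel subgroup, then $[B,R]\le B'\cap R$ is a nilpotent normal subgroup of $R$. Hence every Borel subgroup centralises $R/\Fit(R)$, and $L\le\Fit(R)$.

The intersection $L_d\cap L_b$ is finite and the torsion subgroup of $L_d$ is divisible, so it suffices to show that $L/L_b$ is torsion-free. Factor out $L_b$, and then a maximal definable torsion-free subgroup of $L/L_b$ which is normal in $G/L_b$. Now $L$ is divisible and contains no non-trivial definable torsion-free normal subgroup of $G$, and we must show that $L=1$. Note that $L$ is abelian, because $L'$ is torsion-free.

\begin{claim*}
Let $X$ be a definable connected nilpotent normal subgroup of $G$. If $\chi_g:x\mapsto[x,g]$ is a homomorphism from $X$ to $L$ for every $g\in G$, then $[X,G]=1$.
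\end{claim*}
\begin{proof}[Proof of the Claim]
The subgroup $\chi_g(X_b)$ of $L$ is connected of bounded exponent, hence trivial. The connected group $G$ centralises the torsion of $X_d$, since there are finitely many elements of each finite order. By Fact \ref{F:basic}(b), the group $\chi_g(X)=\chi_g(X_d)$ is therefore torsion-free. Finitely many of these connected subgroups of the abelian group $L$ generate $[X,G]$, which is then a definable quotient of their direct product. So $[X,G]$ is torsion-free and normal, hence trivial.
\end{proof}

The claim applied to $X=L$ shows that $L$ is central. Consequently $R$ is nilpotent and the maps $\chi_g$ are homomorphisms on $R$. The claim applied to $X=R$ gives $L=1$.
\end{proof}

We write $D=L_d$ and $E=L_b$, so that $L=D\times E$, and define
\[G_0=P_0D\quad\text{and}\quad G_+=P_+E.\]

\begin{lemma}\label{L:commute}
We have $[R,P_0]\le D$ and $[R,P_+]\le E$.
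\end{lemma}
\begin{proof}
Let $B$ be a Borel subgroup. The group $X=B'L$ is connected and nilpotent. Its image in $G/\sigma(G)$ is $U_0\times U_+$, where $U_*$ is a product of maximal unipotent subgroups of the factors of $\Sigma_*$. As $U_0$ is torsion-free and $U_+$ has bounded exponent, $X_d$ maps onto $U_0$ and $X_b$ maps onto $U_+$.

Now $X_d$ centralises $E\le X_b$. The image of the normal subgroup $C_G(E)$ thus contains $U_0$, hence $\Sigma_0$. It follows that the image of $P_0$ in $G/C_G(E)$ is both solvable and perfect, so $[E,P_0]=1$. Therefore $[[R,P_0],P_0]\le D$, and the three subgroups lemma yields $[R,P_0]\le D$. The second inclusion follows in the same way, since $X_b$ centralises $D\le X_d$.
\end{proof}

\begin{proposition}\label{P:decomp}
The groups $G_0/D$ and $G_+/E$ are perfect central extensions of $\Sigma_0$ and $\Sigma_+$ with finite centres. The subgroups $G_0$ and $G_+$ commute, have finite intersection and generate $G'$.
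\end{proposition}
\begin{proof}
The finite normal subgroup $\sigma(G)/R$ is central in $G/R$. Thus Lemma \ref{L:commute} gives $[[\sigma(G),P_0],P_0]\le D$, whence $[\sigma(G),P_0]\le D$. So $(G_0\cap\sigma(G))/D$ is the centre of the perfect group $G_0/D$, and it is finite by Remark \ref{R:central}. The same argument applies to $G_+/E$.

The intersection $G_0\cap G_+$ lies in $\sigma(G)$, so a subgroup of finite index of it lies in $D\cap E=1$. Hence it is finite, and its connected subgroup $[G_0,G_+]$ is trivial. Finally, $G_0G_+=P_0P_+L$ is contained in $G'$, and $G/G_0G_+$ is a quotient of the abelian group $R/L$.
\end{proof}

Together with Remark \ref{R:central}, this proves the assertion on $G_+$ in Theorem A.

\section{Definable Rings of Scalars}\label{S:rings}

In a torsion-free abelian group, multiplication by each rational number is definable, but in general not uniformly so. We now show that uniformity produces a definable ring, and that it always holds in $D$. Related rings of scalars, attached to bilinear maps, appear in \cite{MS17}.

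\begin{definition}
A \emph{ring of scalars} is a definable commutative unital $\Q$-algebra $A$, possibly zero, whose additive group is the definable hull of $\Q\cdot 1$. A homomorphism $f$ from $(\Q,+)$ to a definable group $H$ is \emph{scalable} if there are a ring of scalars $A$ and a definable homomorphism $\tilde f:(A,+)\to H$ with $\tilde f(q\cdot1)=f(q)$ for all $q\in\Q$.
\end{definition}

Part (b) of the next lemma is a special case of results of Cherlin and Reineke \cite{CR76}.

\begin{lemma}\label{L:ring}
Let $A$ be a ring of scalars.
\begin{enumerate}[(a)]
\item Every definable additive subgroup of $A^n$ is an $A$-submodule.
\item The ring $A$ is a finite product of local Artinian rings $A_j$. Each $A_j$ is a finite-dimensional algebra over a subfield $F_j$ which maps isomorphically onto the residue field. The latter is definable and algebraically closed.
\item Any finitely many scalable homomorphisms are scalable by means of one and the same ring of scalars.
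\end{enumerate}
\end{lemma}
\begin{proof}
For (a), a definable subgroup $M$ is divisible, so the definable subgroup $\{a\in A\ |\ aM\subset M\}$ contains $\Q\cdot1$.

For (b), finitely generated ideals are definable and connected, so the length of a chain of them is at most $\rk A$. Hence every ideal is finitely generated and $A$ is Artinian. The rest follows from Cohen's theorem on coefficient fields and Fact \ref{F:alg}(a).

For (c), take the definable hull of $\Q\cdot1$ in the product of the given rings. It is a subring by the argument for (a), and it projects to each of them.
\end{proof}

\begin{lemma}\label{L:criterion}
Let $f:\Q\to H$ be a homomorphism and $X=d(f(\Q))$. Suppose that for each $q\in\Q$ there is an endomorphism $\theta_q$ of $X$ with $\theta_q(f(t))=f(qt)$ for all $t\in\Q$, and that all the $\theta_q$ belong to a single definable family. Then $f$ is scalable.
\end{lemma}
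\begin{proof}
We write the abelian group $X$ additively and set $e=f(1)$. The definable endomorphism $n\theta_{1/n}$ is the identity on $f(\Q)$, hence on $X$, so $X$ is torsion-free. Therefore $d(e)$ is divisible and $X=d(e)$. In particular, a definable endomorphism of $X$ is determined by its value at $e$.

We may assume that every member of the given family is an endomorphism of $X$, as this is a definable condition. The set $Y$ of their values at $e$ is definable and contains $f(\Q)$. By Lemma \ref{L:NW} it is generic in the connected group $X$, so $X=Y+Y$. Thus for every $x\in X$ there is a unique definable endomorphism $m_x$ with $m_x(e)=x$, and the map
\[(x,y)\longmapsto x\cdot y=m_x(y)\]
is definable. Uniqueness gives $m_{x+y}=m_x+m_y$, $m_{x\cdot y}=m_xm_y$ and $m_e=\mathrm{id}$. So $X$ is an associative ring with unit $e$. The ring centraliser of any element is a definable subgroup containing $e$, so the ring is commutative. Hence $X$ is a ring of scalars, and we may take $\tilde f=\mathrm{id}$.
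\end{proof}

Let $\fd$ be the Lie algebra of $D$, on which $G$ acts by conjugation. We call $x\in\fd$ \emph{scalable} if the homomorphism $q\mapsto qx$ to $(\fd,+)$ is scalable.

\begin{proposition}\label{P:scalable}
Every element of $\fd$ is scalable.
\end{proposition}
\begin{proof}
By Lemma \ref{L:ring}(c), the scalable elements form a subspace of $\fd$.

\begin{claim*}
For $g\in G$, every element of $(g-1)\fd$ is scalable.
\end{claim*}
\begin{proof}[Proof of the Claim]
All definable additive subgroups of $\fd$ are connected, so $(\fd,+)$ is the definable hull of the entries of a finite tuple $\bar x\in\fd^n$. The set $\{(h-1)\bar x\ |\ h\in G\}$ is indecomposable and contains $0$. By Fact \ref{F:basic}(a), it generates a definable subgroup of $\fd^n$ in a bounded number $m$ of steps. This subgroup is divisible. Hence for each $q\in\Q$ there are $h_1,\dots,h_m\in G$ and signs such that the definable endomorphisms
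\[q(g-1)\quad\text{and}\quad\sum_{i=1}^m\pm(h_i-1)\]
agree on $\bar x$, and so on $\fd$. The graph of multiplication by $q$ on $(g-1)\fd$ is therefore
\[\Big\{\Big((g-1)y,\ \sum_{i=1}^m\pm(h_i-1)y\Big)\ \Big|\ y\in\fd\Big\}.\]
These graphs lie in a single definable family, and Lemma \ref{L:criterion} applies.
\end{proof}

Set $\fd_1=\sum_{g\in G}(g-1)\fd$. This is a definable $G$-invariant subspace. It contains $[\fd,\fd]$, because $\operatorname{ad}y$ is the logarithm of conjugation by $y$. Hence $\fd_1$ corresponds to a definable normal subgroup $D_1$ of $G$, and $G$ centralises $D/D_1\cong\fd/\fd_1$.

Modulo $D_1E$ the group $L$ is central. So in this quotient $R$ is nilpotent, and it commutes with $P_0$ and $P_+$ by the three subgroups lemma. As $G=P_0P_+R$, we get $L=R'D_1E=C'D_1E$, where $C$ is a Carter subgroup of $R$. Now $C'=C_d'C_b'\le L$ with $C_d'\le D$ and $C_b'\le E$, whence $D=D_1C_d'$.

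Write $C_d=T\times C_1$, where $T$ is the torsion subgroup, and let $\fc$ be the Lie algebra of $C_1$. The group $C_d'=C_1'$ has Lie algebra $[\fc,\fc]$, so
\[\fd=\fd_1+[\fc,\fc].\]
All commutators of elements of $C_d$ lie in $D$, where roots are unique. Thus the inverse Hausdorff formula for the bracket defines a definable map $\beta:C_d\times C_d\to\fd$. It restricts to the bracket of $\fc$, and it does not change when its arguments are multiplied by elements of the central subgroup $T$. For $x\in C_1$, the subspace $[x,\fc]=\beta(x,C_d)$ is therefore definable, and multiplication by $q$ on it has graph
\[\{(\beta(x,y),\beta(x^q,y))\ |\ y\in C_d\},\]
where $x^q$ is computed in $C_1$. By Lemma \ref{L:criterion}, all elements of $[x,\fc]$ are scalable. These subspaces span $[\fc,\fc]$, which finishes the proof.
\end{proof}

\section{Lifting the Rational Points}\label{S:lift}

Let $\bS$ be the product of those $\bS_i$ for which $K_i$ has characteristic zero. The aim of this section is to lift the natural homomorphism $\bS(\Q)\to\Sigma_0$ to $G_0$.

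We use the notation of \cite{rS68}. For each root $\alpha$ there is a homomorphism $x_\alpha:\mathbb G_a\to\bS$. The element $h_\alpha(s)$ of the split torus is a fixed word in $x_\alpha(s)$, $x_{-\alpha}(-s^{-1})$ and $x_{\pm\alpha}(\pm1)$, and it conjugates $x_\alpha(t)$ to $x_\alpha(s^2t)$. Since $\bS$ is simply connected, the coordinates on the big cell $\Omega\subset\bS$ provide roots $\alpha_1,\dots,\alpha_m$ and regular functions $r_1,\dots,r_m\in\Q[\Omega]$ such that
\begin{equation}\tag{$\star$}
g=x_{\alpha_1}(r_1(g))\cdots x_{\alpha_m}(r_m(g))
\end{equation}
identically on $\Omega$. As $\bS(\Q)$ is Zariski dense, finitely many of the translates $\gamma\Omega$ with $\gamma\in\bS(\Q)$ cover $\bS$.

The following lemma is a version of a classical observation on abstract representations of Chevalley groups. We need it without any bound on the dimension.

\begin{lemma}\label{L:rational}
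Let $k$ be a number field and $\theta$ a representation of $\bS(k)$ on a $\Q$-vector space $V$. If every $\theta(x_\alpha(t))-1$ is nilpotent, then $V$ is a direct sum of finite-dimensional irreducible algebraic representations of $\Res_{k/\Q}\bS$, of finitely many isomorphism types.
\end{lemma}
\begin{proof}
The map $t\mapsto\log\theta(x_\alpha(t))$ is additive, hence $\Q$-linear. Its image is a finite-dimensional space of commuting nilpotent endomorphisms. So $\theta(x_\alpha(t))$ is a polynomial in the rational coordinates of $t$, with coefficients in $\End(V)$. By $(\star)$ and the finite covering by translates, the span $\Lambda$ of $\theta(\bS(k))$ is a finite-dimensional $\Q$-algebra, and the restriction of $\theta$ to $\Omega(k)$ is given by a morphism from $\Res_{k/\Q}\Omega$ to $\Lambda$.

Since $\bS(k)$ is Zariski dense in $\Res_{k/\Q}\bS$, this morphism is a rational homomorphism to the algebraic group of units of $\Lambda$. It therefore extends to a homomorphism of algebraic groups, which agrees with $\theta$ on the generating set $\Omega(k)$. Thus $\Lambda$, with the action by left multiplication, is an algebraic representation of a semisimple group, and is completely reducible. The lemma follows, as $V$ is a quotient of a direct sum of copies of $\Lambda$.
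\end{proof}

We will use the low degree part of the main theorem of \cite{BFG94}.

\begin{fact}\label{F:BFG}\textup{(}\cite{BFG94}\textup{)}
Let $\mathbf G$ be a simply connected absolutely almost simple group over a number field $k$, let $\mathcal V$ be a finite set of finite places, and let $\Gamma\le\mathbf G(k)$ be a $\mathcal V$-arithmetic congruence subgroup. For every finite-dimensional complex algebraic representation $W$ of $\Res_{k/\Q}\mathbf G$,
\[H^j(\Gamma,W)\cong H^j_{\mathrm{ct}}(\mathbf G(k\otimes_\Q\mathbb R),W)\quad\text{for }\ j<\sum_{v\in\mathcal V}\operatorname{rank}_{k_v}\mathbf G,\]
where $H_{\mathrm{ct}}$ denotes continuous cohomology.
\end{fact}

The passage from these subgroups to all rational points follows Borel and Yang \cite{BY94}. We work over $\Q(\sqrt{-1})$, because a real place may contribute in degree two.

\begin{lemma}\label{L:H2}
If $k=\Q(\sqrt{-1})$ and $V$ is as in Lemma \ref{L:rational}, then $H^2(\bS(k),V)=0$.
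\end{lemma}
\begin{proof}
We first show that $H^1(\bS(k),W)=H^2(\bS(k),W)=0$ for every finite-dimensional complex algebraic representation $W$ of $\Res_{k/\Q}\bS$. By the Hochschild--Serre spectral sequence, we may assume that $\bS$ is almost simple. Here $k\otimes_\Q\mathbb R=\CC$. By the theorem of van Est and \cite[Chapter II]{BW00},
\[H^j_{\mathrm{ct}}(\bS(\CC),W)\cong H^j(M,\CC)\otimes W^{\bS(\CC)},\]
where $H^j(M,\CC)$ is the singular cohomology of the compact form $M$ of $\bS(\CC)$. It vanishes for $j=1,2$, as $M$ is a simply connected compact Lie group.

The group $\bS(k)$ is the increasing union of the groups $\Gamma_n=\bS(\Z[\sqrt{-1},1/n!])$. By Fact \ref{F:BFG}, we have $H^1(\Gamma_n,W)=H^2(\Gamma_n,W)=0$ for large $n$. The finite-dimensional spaces $H^0(\Gamma_n,W)$ stabilise. The assertion now follows from the exact sequence
\[0\to{\varprojlim}^1H^{j-1}(\Gamma_n,W)\to H^j(\bS(k),W)\to\varprojlim H^j(\Gamma_n,W)\to0.\]

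A finite-dimensional algebraic representation $W$ over $\Q$ is a direct summand of $W\otimes_\Q\CC$, so its second cohomology vanishes too. An arbitrary direct sum of copies of $W$ is a direct summand of a module $W\otimes_\Q\Q^I=W^I$, and cohomology commutes with products. We conclude by Lemma \ref{L:rational}.
\end{proof}

\begin{proposition}\label{P:lift}
The natural homomorphism $\bS(\Q)\to\Sigma_0$ lifts to a homomorphism $\varphi:\bS(\Q)\to G_0$. Under the resulting action, $\fd$ is a sum of finite-dimensional algebraic representations of $\bS$.
\end{proposition}
\begin{proof}
Let $\rho:\prod_i\bS_i(K_i)\to G_0/D$ be the epimorphism given by Proposition \ref{P:decomp} and Remark \ref{R:central}.

\begin{claim*}
If $\alpha$ is a root of $\bS_i$, then the preimage of $\rho(x_\alpha(K_i))$ in $G_0$ is nilpotent.
\end{claim*}
\begin{proof}[Proof of the Claim]
Let $\tilde B$ be a product of Borel subgroups of the factors which contains $x_\alpha(K_i)$. It contains the centre, so $\rho(\tilde B)$ is the full preimage of a definable subgroup of $\Sigma_0$. Thus $\rho(\tilde B)$ is definable. It is connected, being generated by divisible subgroups. Its preimage $B$ in $G_0$ is therefore connected and solvable. The group $B'D$ is nilpotent, and it contains the preimage in question because $x_\alpha(K_i)\le\tilde B'$.
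\end{proof}

Let $D=D^1\ge D^2\ge\cdots$ be the lower central series of $D$. Its factors $V_j=D^j/D^{j+1}$ are $\Q$-vector spaces on which $G_0/D$ acts. By the claim, if $g\in G_0$ lies over some $\rho(x_\alpha(t))$, then $g-1$ is nilpotent on each $V_j$, and hence on $\fd$.

Embed $k=\Q(\sqrt{-1})$ in each $K_i$, so that $\rho$ restricts to $\varphi_1:\bS(k)\to G_0/D^1$. Suppose that $\varphi_1$ has been lifted to $\varphi_j:\bS(k)\to G_0/D^j$. The obstruction to lifting $\varphi_j$ to $G_0/D^{j+1}$ lies in $H^2(\bS(k),V_j)$, which is zero by Lemma \ref{L:H2}. After finitely many steps we obtain a lift to $G_0$, and we let $\varphi$ be its restriction to $\bS(\Q)$. The last assertion is Lemma \ref{L:rational} for the field $\Q$.
\end{proof}

\section{Algebraicity in Characteristic Zero}\label{S:main}

We now pass from rational points to points over a ring of scalars. Let $\bH=\bU\rtimes\bS$ be an algebraic group over $\Q$ with $\bU$ unipotent. Choose a Mal'cev basis $u_1,\dots,u_n$ of the Lie algebra of $\bU$, so that
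\[(t_1,\dots,t_n)\longmapsto\exp(t_1u_1)\cdots\exp(t_nu_n)\]
is an isomorphism of varieties onto $\bU$. We call the homomorphisms $x_\alpha$ and $t\mapsto\exp(tu_i)$ the \emph{basic} one-parameter subgroups of $\bH$. By $(\star)$, on the affine open subset $\Omega_\bH=\bU\cdot\Omega$ there is an identity
\begin{equation}\tag{$\star\star$}
g=y_1(s_1(g))\cdots y_\ell(s_\ell(g)),
\end{equation}
where each $y_i$ is basic and $s_i\in\Q[\Omega_\bH]$.

Let $A\neq0$ be a ring of scalars. The group $\bH(A)$ is definable and contains $\bH(\Q)$. With the notation of Lemma \ref{L:ring}(b), we have $\bH(A)=\prod_jH_j$, where $H_j=\bH(A_j)$ is a connected linear algebraic group over $F_j$ by restriction of scalars. Its unipotent radical $N_j$ is the kernel of the reduction $\bH(A_j)\to\bS(F_j)$, and $H_j=N_j\rtimes\bS(F_j)$. The subgroup $N=\prod_jN_j$ is definable, although the subgroups $\bS(F_j)$ need not be.

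\begin{proposition}\label{P:extend}
Let $\varphi$ be a homomorphism from $\bH(\Q)$ to a definable group $X$. Suppose that, for every basic $y$, the map $\varphi\circ y:\Q\to X$ extends to a definable map on $A$. Then $\varphi$ extends to a definable homomorphism $\bH(A)\to X$.
\end{proposition}
\begin{proof}
Let $f_i:A\to X$ be a definable extension of $\varphi\circ y_i$. By $(\star\star)$, the definable map
\[\Omega_\bH(A)\longrightarrow X,\qquad g\longmapsto f_1(s_1(g))\cdots f_\ell(s_\ell(g))\]
agrees with $\varphi$ on $\Omega_\bH(\Q)$. Denote its graph by $\Psi$. Let $\Gamma\le\bH(A)\times X$ be the graph of $\varphi$, and set $\Delta=d(\Gamma)$. The group $\Delta$ is connected, since $\Gamma$ is generated by divisible subgroups.

Finitely many $\bH(\Q)$-translates of $\Omega_\bH$ cover $\bH$, so finitely many $\Gamma$-translates of $\Psi$ cover $\Gamma$. By Lemma \ref{L:NW}, the set $\Psi\cap\Delta$ is generic in $\Delta$. If $(1,z)$ belongs to $\Delta$, then the generic sets $\Psi\cap\Delta$ and $(1,z)(\Psi\cap\Delta)$ meet. As $\Psi$ is the graph of a function, this forces $z=1$. Hence $\Delta$ is the graph of a definable homomorphism extending $\varphi$.

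Its domain is a definable subgroup containing $y(\Q)$ for every basic $y$. Since $A$ is the definable hull of $\Q$, the domain contains each $y(A)$, and hence $\Omega_\bH(A)$ by $(\star\star)$. This set is a product of non-empty open subsets of the connected algebraic groups $H_j$, so it generates $\bH(A)$.
\end{proof}

The ambient universe may induce additional structure on $A$. The next lemma shows that this creates no new quotients of $\bH(A)$.

\begin{lemma}\label{L:kernel}
Let $M$ be a definable normal subgroup of $\bH(A)$. There are closed connected normal subgroups $M_j$ of $H_j$ such that $\prod_jM_j\le M$, and $M/\prod_jM_j$ is finite and central in $\prod_jH_j/M_j$.
\end{lemma}
\begin{proof}
Embed $\bH$ in some $\GL_r$ over $\Q$. There is an integer $c$ with $(g-1)^c=0$ for all $g\in N$, so the matrix logarithm is a definable injection on $N$. The nilpotent group $M\cap N$ is definable and torsion-free, hence divisible. Thus $\log(M\cap N)$ is a definable Lie $\Q$-subalgebra of $\mathfrak{gl}_r(A)$. By Lemma \ref{L:ring}(a) it is an $A$-submodule. So it is the direct sum of its components in the $\mathfrak{gl}_r(A_j)$, and the $j$-th component is a Lie $F_j$-subalgebra of the Lie algebra of $N_j$. Exponentiating, we see that $M\cap N$ is a product of closed connected normal subgroups of the $H_j$.

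The same holds for $[\bH(A),M]=\prod_j[H_j,M]$, because the commutator of a connected algebraic group with any abstract subgroup of it is closed and connected. We may therefore define the $M_j$ by
\[\prod_jM_j=(M\cap N)\,[\bH(A),M].\]
The quotient $M/\prod_jM_j$ is central. It is isomorphic to $\bar M/[\bar S,\bar M]$, where $\bar M$ is the image of $M$ in $\bar S=\prod_j\bS(F_j)$. Now $\bar S$ is a direct product of quasisimple groups with finite centres. The subgroup $[\bar S,\bar M]$ is the product of those factors in which the projection of $\bar M$ is not central, so it has finite index in $\bar M$.
\end{proof}

We can now prove Theorem C and complete the proof of Theorem A.

\begin{theorem}\label{T:main}
There are a group $\bH=\bU\rtimes\bS$ as above, a ring of scalars $A$ and a definable epimorphism $\Phi:\bH(A)\to G_0$. The group $G_0$ is isomorphic to an almost direct product of connected linear algebraic groups over the residue fields of $A$.
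\end{theorem}
\begin{proof}
We may assume that $G_0\ne1$. Let $\varphi:\bS(\Q)\to G_0$ be as in Proposition \ref{P:lift}. All definable subgroups of $D$ are connected, so $D$ is the definable hull of a finite set. This set lies in a finite-dimensional $\bS(\Q)$-invariant subspace of $\fd$. As $\fd$ is nilpotent, the subspace generates a finite-dimensional Lie $\Q$-subalgebra $\fu$, on which $\bS$ acts algebraically by automorphisms. Let $\bU$ be the unipotent group with Lie algebra $\fu$, and set $\bH=\bU\rtimes\bS$. Then $\bU(\Q)$ is a subgroup of $D$ with definable hull $D$, and $\varphi$ extends to a homomorphism $\varphi:\bH(\Q)\to G_0$.

\begin{claim*}
For every root $\alpha$, the homomorphism $f=\varphi\circ x_\alpha$ is scalable.
\end{claim*}
\begin{proof}[Proof of the Claim]
For $a\in\Q^\times$, the element $g_a=\varphi(h_\alpha(a))$ conjugates $f(t)$ to $f(a^2t)$, so it normalises the abelian group $X=d(f(\Q))$. Every $q\in\Q$ can be written as $a^2-b^2$ with $a,b\in\Q^\times$. The endomorphism
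\[x\longmapsto(g_axg_a^{-1})(g_bxg_b^{-1})^{-1}\]
of $X$ then sends $f(t)$ to $f(qt)$. These maps lie in a definable family indexed by $G_0\times G_0$, so Lemma \ref{L:criterion} applies.
\end{proof}

By the claim, Proposition \ref{P:scalable} and Lemma \ref{L:ring}(c), there is one ring of scalars $A$ to which all the maps $\varphi\circ y$, for basic $y$, extend definably. Some of these maps is non-trivial, so $A\neq0$. Proposition \ref{P:extend} yields a definable homomorphism $\Phi:\bH(A)\to G_0$ extending $\varphi$.

The image of $\Phi$ is definable and contains $\bU(\Q)$, hence $D$. For each root $\alpha$ of $\bS_i$, its projection to $\Sigma_0$ contains the image of $x_\alpha(\Q)$, hence that of $x_\alpha(K_i)$ by Fact \ref{F:alg}(a). So it projects onto $\Sigma_0$. By Proposition \ref{P:decomp} it has finite index in the connected group $G_0$, and $\Phi$ is surjective. The second assertion is Lemma \ref{L:kernel} for $M=\ker\Phi$.
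\end{proof}

\begin{corollary}\label{C:perfect}
If $G$ is perfect and $\Sigma_+=1$, then $G=G_0$. If $G$ has no infinite definable subgroup of bounded exponent, then $G'=G_0$.
\end{corollary}
\begin{proof}
In the first case $G=G_0E$, so $G/G_0$ is both nilpotent and perfect. In the second case $E=1$, so $G_+$ is a connected finite central extension of $\Sigma_+$. The preimage of a root subgroup would be infinite of bounded exponent, whence $G_+=1$.
\end{proof}

\begin{corollary}\label{C:Levi}
There is a subgroup $J\le G$ which is an almost direct product of quasisimple algebraic groups, maps onto $\Sigma_0$ and has finite intersection with $\sigma(G)$.
\end{corollary}
\begin{proof}
Set $J=\Phi(\prod_j\bS(F_j))$. The nilpotent normal subgroup $\Phi(N)$ of $G_0$ has trivial image in $\Sigma_0$, so $J$ maps onto $\Sigma_0$. As a quotient of a direct product of quasisimple algebraic groups, $J$ is an almost direct product of some of them. In particular, its solvable normal subgroup $J\cap\sigma(G)$ is finite.
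\end{proof}

The choice of the fields $F_j$ is the only step between Theorem C and these results which is not definable. It cannot be avoided.

\begin{example}\label{E:dual}
Consider the pure ring $A=\CC[\varepsilon]$ with $\varepsilon^2=0$. This is the structure of \cite{HPP13}, in the presentation given in \cite[Section 3]{mL23}. As noted there, every derivation $\delta$ of $\CC$ induces an automorphism
\[\tau_\delta:a+b\varepsilon\longmapsto a+(b+\delta a)\varepsilon,\]
which is trivial on the residue field. The connected perfect group $G=\SL_2(A)$ satisfies $(\dagger)$. A subgroup $J$ as in Corollary \ref{C:Levi} maps isomorphically onto $\SL_2(\CC)$ under reduction, since the kernel of the reduction is torsion-free. Suppose that $J$ is definable, and choose $\delta\ne0$ vanishing on the residues of the finitely many parameters involved. Then $\tau_\delta$ stabilises $J$, so it fixes $J$ pointwise. This means that $\delta$ vanishes on all entries of matrices in $\SL_2(\CC)$, which is absurd.

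Linear algebraic groups of characteristic zero have closed Levi subgroups, so the isomorphism in Theorem A cannot be definable here either.
\end{example}

\section{Perfect Groups in Positive Characteristic}\label{S:positive}

We conclude with the proof of Theorem D. A definable field $K$ is \emph{pure} if every definable subset of every power $K^n$ is constructible. Over such fields the argument is much shorter than in characteristic zero, because tori lift definably up to isogeny.

\begin{proposition}\label{P:pure}
Let $G$ be a connected perfect group satisfying $(\dagger)$. If the fields $K_i$ of positive characteristic are pure, then $G$ is an almost direct product of connected algebraic groups.
\end{proposition}
\begin{proof}
By Proposition \ref{P:decomp} and Theorem \ref{T:main}, it suffices to treat $G_+$. This group is connected, and perfect modulo the finite subgroup $G_0\cap G_+$, so it is perfect. Its radical $Y=G_+\cap\sigma(G)$ has bounded exponent. Sort the factors of $\Sigma_+$ according to the definable isomorphism type of their fields. After renumbering, $\Sigma_+=\Sigma_1\times\dots\times\Sigma_r$, where $\Sigma_j$ is algebraic over $K_j$ and no two of $K_1,\dots,K_r$ are definably isomorphic.

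Let $T_j$ be a maximal torus of $\Sigma_j$, and let $C$ be a Carter subgroup of the connected component of its preimage in $G_+$. The subgroup $C_b$ maps trivially to $T_j$, so $C_d$ maps onto $T_j$. The kernel of this map lies in $Y$, so it has finite order $n$. It contains the torsion-free group $C_d'$, so $C_d$ is abelian. Thus $x\mapsto x^n$ induces a definable surjection $T_j\to C_d$. By Fact \ref{F:basic}(a), the normal closure $M_j$ of $C_d$ in $G_+$ is definable and connected, and it is the image of a constructible set over $K_j$ under a definable map. By purity and Fact \ref{F:alg}(b), it is definably isomorphic to an algebraic group over $K_j$. The image of $M_j$ in $\Sigma_+$ is $\Sigma_j$. Hence $G_+/M_1\cdots M_r$ is solvable and perfect, so $G_+=M_1\cdots M_r$.

\begin{claim*}
For $i\ne j$, no infinite definable group of bounded exponent is definably isomorphic to definable sections of both $M_i$ and $M_j$.
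\end{claim*}
\begin{proof}[Proof of the Claim]
A minimal infinite definable subgroup of such a group would be definably isomorphic to the additive groups of both $K_i$ and $K_j$. The resulting definable bijection interprets $K_i$ in the pure field $K_j$. By Fact \ref{F:alg}(b) the two fields would be definably isomorphic.
\end{proof}

In particular $M_i\cap M_j\le Y$ is finite, so the connected groups $M_i$ and $M_j$ commute. The kernel of the product map $\prod_jM_j\to G_+$ is then central. It lies in $\prod_j(M_j\cap Y)$, so it has bounded exponent. Suppose that it is infinite, and let $X$ be a minimal infinite definable subgroup of it. As $X$ is connected and does not lie in a single factor, at least two of its projections have finite kernel. The quotient of $X$ by the product of these two kernels contradicts the claim.
\end{proof}

The purity assumption cannot be removed, because of the following structures.

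\begin{fact}\label{F:red}\textup{(}\cite{BMZ07}\textup{)}
For every prime $p$ there is a structure $(K,+,\cdot,\mathcal R)$ of Morley rank two, where $K$ is an algebraically closed field of characteristic $p$ and $\mathcal R$ is an additive subgroup of rank one.
\end{fact}

\begin{proposition}\label{P:red}
For every prime $p$ there is a connected perfect group $G$ of finite Morley rank with $G/\sigma(G)\cong\PSL_2(K)$, where $K$ is algebraically closed of characteristic $p$, which is not isomorphic to any almost direct product of connected algebraic groups over algebraically closed fields.
\end{proposition}
\begin{proof}
Let $(K,\mathcal R)$ be as in Fact \ref{F:red}. The block matrices
\[\begin{pmatrix}1&v&z\\0&g&w\\0&0&1\end{pmatrix},\]
with $g\in\SL_2(K)$, a row $v\in K^2$, a column $w\in K^2$ and $z\in K$, form a connected perfect group. Let $G$ be its quotient by the central subgroup given by $g=1$, $v=0$, $w=0$ and $z\in\mathcal R$. Then $G/\sigma(G)\cong\PSL_2(K)$, and
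\[\bar G=G/Z(G)\cong(K^2\oplus K^2)\rtimes\SL_2(K).\]

We first show that the pure group $G$ interprets $(K,+,\cdot,\mathcal R)$. The diagonal torus $T$ of $\SL_2(K)$ is the centraliser in $\bar G$ of $\operatorname{diag}(a,a^{-1})$, for any $a$ with $a^2\neq1$. It acts regularly on the non-trivial elements of the subgroup $X\le\bar G$ formed by the columns $w=(s,0)^{\mathsf T}$. So $X$ is definable in the pure group, and the action of $T$ makes it a copy of the field $K$. The element $s$ lies in $\mathcal R$ if and only if its preimages in $G$ commute with those of the row $v=(1,0)$.

Suppose now that $G$ is an almost direct product of connected algebraic groups. As $G$ is perfect, we may replace each of them by the last term of its derived series. Two non-trivial factors would make a product of two non-abelian simple groups a quotient of $G$, which is impossible. So $G$ is an algebraic group over a single field, and $(K,+,\cdot,\mathcal R)$ is interpretable in a pure algebraically closed field. By Fact \ref{F:alg}(b) it is strongly minimal. This is a contradiction, since $\mathcal R$ is infinite and co-infinite.
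\end{proof}

\end{document}
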